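\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exas}[thm]{Examples}
\newtheorem{sit}[thm]{}
\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\G}{\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\slk}{\operatorname{sl}}

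\title[Completability of families of affine surfaces]{Topologically trivial families of affine surfaces are completable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth affine family of complex surfaces over a curve is called completable if, locally in the \'etale topology of the base, it is the complement of a relative normal crossing divisor in a smooth projective family. We show that this holds if and only if the family is a topological fiber bundle. No assumption is made on the type of the fibers. For the affine plane the result is Sathaye's theorem. It follows that logarithmic deformation equivalence of smooth affine surfaces can be defined without completions, and that a polynomial in three variables is equisingular at infinity at each of its typical regular values.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

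There are two natural ways to ask that a family of open varieties behave well at infinity. One can require a simultaneous normal crossing completion, that is, a logarithmic deformation \cite{Ka1}. Or one can merely require that the family be a topological fiber bundle. The first condition implies the second by Ehresmann's theorem. For affine curves the converse is classical, cf.\ \cite{Su}.

For affine surfaces deformation theory has been developed under the first condition. Flenner, Kaliman and Zaidenberg \cite{FKZ} call such families \emph{completable}, and classify affine ruled surfaces up to the resulting equivalence. See also \cite{GMM,DK}. Completability is automatic over a dense open subset of the base, but it is hard to verify at a given point. For families of affine planes it is the content of Sathaye's theorem \cite{Sa}. Already there, a given completion of the generic fiber may degenerate badly and must be corrected by an automorphism.

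In this paper we prove the converse for all smooth affine surfaces. A large compact part of the special fiber $X_0$ embeds into a nearby fiber $X_t$. Its complement is a cobordism $W$ between the links at infinity, which we call the \emph{vanishing cobordism} (see \ref{setup}).

\begin{thm}\label{main}
Let $\varphi:\cX\to S$ be a smooth affine morphism onto a smooth complex curve whose fibers are connected surfaces. For a point $0\in S$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item Over an \'etale neighborhood of $0$ we have $\cX=\cY\setminus\cD$, where $\cY$ is smooth and projective over the base and $\cD$ is a relative simple normal crossing divisor.
\item $\varphi$ is $C^\infty$ trivial over a disc around $0$.
\item $\varphi$ is topologically trivial over a disc around $0$.
\item The vanishing cobordism is an $h$-cobordism.
\end{enumerate}
\end{thm}

Here are some consequences; details are in section \ref{appl}. The classification in \cite{FKZ} remains valid for topologically trivial affine families of smooth surfaces. A topologically trivial family is algebraically trivial, \'etale locally, as soon as its special fiber has a rigid completion. Finally, a regular value of a polynomial $\CC^3\to\CC$ is typical exactly when the nearby fibers have a simultaneous normal crossing completion. Equisingularity conditions at infinity were known to be sufficient for topological triviality, see e.g.\ \cite{Ti}. The present one is also necessary.

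The closest earlier results are Sathaye's theorem and, in the local setting, the solution of the $\mu$-constant problem for surfaces in \cite{OA}, which builds on \cite{Ok}. From \cite{OA} we take the comparison of Euler characteristics on a semistable minimal model, used in Step 1 of Proposition \ref{weak}. It applies only after one has a completion which degenerates at finitely many points. Finding such a completion is the main task here. Condition (iv) is modeled on \cite{LR}. The use of the link at infinity goes back to Ramanujam \cite{Ra}, and the idea of deducing divisibility of degrees from knot theory is due to Rudolph \cite{Ru}.

Sections \ref{prelim} and \ref{cob} compare the boundaries of the special and the general fiber. Section \ref{crit} contains two criteria for completability. In section \ref{ruled} we treat affine ruled surfaces by means of knot concordance. The other surfaces are treated in section \ref{nonruled}, using Hodge theory on finite covers of the link and the minimal model program.

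We work over $\CC$. An \emph{affine ruling}, or just a ruling, is an $\AA^1$-fibration onto an affine curve. We write $\AA^1_*=\AA^1\setminus\{0\}$. The minimal model program (MMP) and abundance for threefolds are used freely, see \cite{KM,KMM}.

\section{Preliminaries on links at infinity}\label{prelim}

\begin{sit}
Let $(Y,D)$ be a normal crossing (NC) completion of a smooth affine surface $X$, with weighted dual graph $\G$. Since $D$ supports an ample divisor, it is connected and its intersection form has exactly one positive eigenvalue. The complement of an open plumbing neighborhood of $D$ is a \emph{core} of $X$. Its boundary $M=M(\G)$ is the \emph{link at infinity}. We orient $M$ as the boundary of the plumbing neighborhood. The \emph{meridian} of a component of $D$ is the knot cut out by a transversal disc.

By the index theorem, the kernel of the intersection form consists of the numerically trivial divisors supported on $D$. Let $n_0$ be its rank and $g$ the sum of the genera of the components. Then $b_1(X)=n_0+2q(Y)$ and $b_1(M)=n_0+2g+b_1(\G)$. Hence
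\begin{equation}\label{parity}
b_1(\G)\equiv b_1(M)-b_1(X)\pmod 2 .
\end{equation}

A \emph{branch vertex} is a vertex which is non-rational or has degree $\ge3$. Deleting the branch vertices leaves the \emph{segments}. A segment is a \emph{twig} if it contains a tip of $\G$, and is \emph{inner} otherwise. An edge between branch vertices counts as an empty inner segment. A \emph{fork} is a rational vertex of degree $3$ carrying two twigs $[[-2]]$. A blowup is \emph{inner} if its center is a node of $D$.
\end{sit}

\begin{defi}\label{types}
Choose $(Y,D)$ minimal. We say that $X$ is of
\begin{enumerate}[\qquad type I]
\item if $\G$ is a chain of rational curves, or some twig has a weight $\ge0$;
\item if $\G$ is a cycle of rational curves;
\item if it is not of type I or II, and either an inner segment has a weight $\ge0$ or a fork has weight $\ge-1$;
\item in all other cases.
\end{enumerate}
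\end{defi}

The surfaces of type I are exactly the affine ruled ones, see \cite[Remarks 1.7]{FKZ} and \cite{PZ}. In type III inner blowups produce a $0$-vertex of degree $2$ or a fork of weight $-1$. This gives a full fiber of a $\PP^1$-fibration, which restricts to an $\AA^1_*$-fibration of $X$ over an affine curve.

We also need plumbing graphs in the sense of \cite{Ne}, with signed edges and possibly non-orientable vertices. We call such a graph \emph{reduced} if it is connected, has a branch vertex, has weights $\le-2$ on all segments, and no vertex is a projective plane. Then $M(\G)$ is irreducible and is not a lens space. The next lemma is a case of the classification of graph manifolds in \cite{Ne}.

\begin{lem}\label{unique}
Let $\G$ be of type IV, or a reduced negative definite tree of rational curves. Let $\G'$ be reduced. An orientation preserving homeomorphism $M(\G)\to M(\G')$ implies $\G\cong\G'$, up to changes of orientation at vertices. If $\G$ has an inner segment, the homeomorphism is isotopic to one respecting the Seifert fibered pieces of the branch vertices.
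\end{lem}

\begin{proof}
Cut both manifolds along one torus for each inner segment. The tori are incompressible, and the Seifert fibers on their two sides are not parallel. The only bounded piece with a second fibration is that of a fork, a twisted interval bundle over the Klein bottle. So we obtain the canonical decomposition \cite{JS}, unless this second fibration matches a fibration of the adjacent piece. In that case, and also if there is a non-orientable vertex, the group is infinite and a maximal Seifert piece has a non-orientable base other than the M\"obius band.

No such piece occurs in $M(\G)$. If $\G$ has inner segments, this is because each fork with its three segments is negative definite, as is $\G$ itself if all its branch vertices are forks. If $\G$ is star-shaped, its Euler number is nonzero. The fibration is then unique when $\pi_1$ is infinite, and unique among those with orientable base when $\pi_1$ is finite. Thus the decompositions and the fibrations correspond. The Seifert invariants and gluing matrices determine the graph by continued fractions \cite[\S5]{Ne}.
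\end{proof}

\begin{lem}\label{absorb}
Let $X$ be of type III, with a weight $\ge0$ on an inner segment. Then $\pi_1(M)$ is infinite, and $M=M(\G')$ for a reduced graph $\G'$ which is negative semidefinite or has a non-orientable vertex.
\end{lem}

\begin{proof}
We may assume that an inner segment contains a $0$-vertex $C$. We use the absorption moves of \cite[\S2]{Ne}. Suppose that $C$ is joined twice to one vertex. Any other vertex of weight $\ge0$ on a segment is then a full fiber of the same fibration. All these vertices are absorbed as non-orientable handles.

Otherwise absorbing $C$ merges its two neighbors. The new intersection form is $C^\perp/C$, which is negative semidefinite. Blow down the $(-1)$-vertices on segments. A $0$-vertex remaining on a segment is orthogonal to all vertices, so it is absorbed as an oriented handle.

If $\G$ has a cycle, then $b_1(M)>0$. If not, $\G'$ has two branch vertices, or one which is non-rational or of degree $\ge4$. In each case $\pi_1(M)$ is infinite.
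\end{proof}

\begin{sit}\label{rul}
Let $X\to B$ be a ruling with $k$ degenerate fibers. The boundary of a standard completion consists of a section $C_1$, some full fibers, and $k$ minimal negative definite rational trees $T_j$ \cite[Lemma 1.6]{FKZ}. Each $T_j$ meets $C_1$ in one component, its \emph{root}. The link $M$ is the connected sum of the $M(T_j)$ and of $b_1(B)$ copies of $S^1\times S^2$.

If $B=\AA^1$, there is one full fiber $C_0$. Its meridian $c$ is inverse to the product of the meridians of the roots in the free product of the groups $\pi_1(M(T_j))$. These meridians are nontrivial, as for any component of a minimal good resolution.

If moreover $k\le1$, then $M=M(T)$, and $c$ is, up to orientation, the meridian of the root $E$. Let $a(E)$ be the log discrepancy of $E$ over the singularity obtained by contracting $T$. Let $E^*$ be the rational cycle on $T$ with $E^*\cdot E=1$ which is orthogonal to the other components. We put
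$$\nu(E)=-a(E)-(E^*)^2 .$$
For $T=\emptyset$ we put $\nu=-1$.
\end{sit}

\begin{lem}\label{nu}
Let $G=\pi_1(M(T))$.
\begin{enumerate}[\rm(a)]
\item If $G$ is finite, the meridian of $E$ lifts in $S^3$ to the link of a plane curve singularity with Milnor number $1+|G|\nu(E)$. Its components are torus knots of one type.
\item If $G$ is infinite, then $\nu(E)>0$. Among the vertices of a twig and its adjacent branch vertex, $\nu$ has a strict minimum at the tip.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The singularity is $\CC^2/G$. The components of its minimal resolution lift to valuations which are monomial in suitable linear coordinates. Hence a transversal to $E$ lifts to the $G$-orbit of a curve $y^\alpha=x^\beta$. A'Campo's formula gives $|G|\,(a(E)+(E^*)^2)$ for the Euler characteristic of its Milnor fiber.

(b) The singularity is not a quotient singularity, so $a\le0$ outside the twigs. Let $E_1,\dots,E_l$ be a twig of determinant $n$ with tip $E_1$, and let $F=E_{l+1}$ be the branch vertex. Let $\alpha_j$ and $\beta_j$ be the determinants of the parts of the twig before and after $E_j$. Thus $1=\alpha_1<\dots<\alpha_{l+1}=n$, and we put $\beta_{l+1}=0$. Solving the linear equations along the twig gives
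$$a(E_j)=\frac{\beta_j+\alpha_ja(F)}n,\qquad
(E_j^*)^2=-\frac{\alpha_j\beta_j}n+\frac{\alpha_j^2}{n^2}(F^*)^2 .$$
Hence
$\nu(E_j)=(\alpha_j-1)\beta_j/n+\alpha_j|a(F)|/n+\alpha_j^2|(F^*)^2|/n^2$, which proves (b).
\end{proof}

For a nondegenerate tree $D$ of rational curves put $\lambda(D)=K_D^2+\#D$. Here $K_D$ is the numerical canonical cycle on $D$ and $\#D$ is the number of components. This number is invariant under blowups.

\begin{lem}\label{lambda}
Assume that $M$ is a rational homology sphere.
\begin{enumerate}[\rm(a)]
\item $\lambda(D)=2\chi(X)+3\sigma(X)-c_1(X)^2+8$, where $\sigma$ is the signature.
\item If $D=C_0+C_1+T$ as in \ref{rul}, then $\lambda(D)=\lambda(T)+6-4\nu(E)$.
\item In the situation of Lemma \ref{absorb}, $\lambda(D)\ge\lambda(\G')+6$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Use $K_D^2+c_1(X)^2=K_Y^2=2\chi(Y)+3\sigma(Y)$ and the additivity of $\chi$ and $\sigma$.

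(b) We may assume $C_1^2=0$. The plane spanned by $C_0,C_1$ contributes $8$ to $K_D^2$. Its orthogonal complement is the lattice of $T$, with $E$ replaced by $E-C_0$. There $K_D$ becomes $K_T+2E^*$, and $K_T\cdot E^*=a(E)-1$.

(c) The cycle $k=K_D+D$ satisfies $k\cdot F=\deg F-2$ for each vertex $F$. One has
$$\lambda(D)=k^2+\textstyle\sum_F(F^2+3)+2 .$$
Let $D_1,D_2$ be the two branches at the $0$-vertex $C$. Absorbing $C$ yields a negative definite tree $D'$, which is a blowup of $\G'$, and lowers the sum by $6$. On $D'$ put $k_i=\sum_{F\subset D_i}(\deg_DF-2)F^*$. Then $K_{D'}+D'=k_1+k_2$. The identification of $C^\perp/C$ with the lattice of $D'$ changes the signs on $D_2$, so it takes $k$ to $k_1-k_2$. Therefore $\lambda(D)=\lambda(\G')+6-4k_1\cdot k_2$.

Write $k_i=p_i+b_i$, where $b_i$ is supported on the twigs of $D$ in $D_i$ and $p_i$ is orthogonal to them. Then $k_1\cdot k_2=p_1\cdot p_2$. At a branch vertex $F$ of $D_i$ we have $p_i\cdot F=\deg F-2-\sum1/n_j$, where the $n_j$ are the determinants of the twigs at $F$. This is nonnegative, since at least one branch at $F$ is not a twig. So $p_1$ and $p_2$ are nef on a negative definite tree, whence $p_1\cdot p_2\le0$.
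\end{proof}

\section{The vanishing cobordism}\label{cob}

\begin{sit}\label{setup}
Let $\varphi$ be as in Theorem \ref{main}. Let $R$ be the henselization of $\cO_{S,0}$, with uniformizer $t$ and fraction field $\KK$. We write $\cX=\Spec A$ over $R$, and $\bar f$ for the restriction of $f\in A$ to $X_0$. Objects over $R$ are defined over an \'etale neighborhood of $0$, so they have fibers at small $t\ne0$. We call $\cX$ \emph{completable} if (i) holds.

A core $U$ of $X_0$ can be transported to a domain $U_t\subset X_t$ for small $t$. Removing the interior of $U_t$ from a larger core of $X_t$ leaves a cobordism $W$ between the links $M_0$ and $M_t$. This is the \emph{vanishing cobordism}. Other choices change it only by collars. It is not affected by finite base change.

The same construction applies to a smooth affine family of curves $F_t$. There
\begin{equation}\label{curves}
H_1(F_0;\ZZ)\to H_1(F_t;\ZZ)\quad\text{is injective.}
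\end{equation}
Indeed, take as core the intersection with a large ball in an affine embedding. By the maximum principle its complement in $F_t$ has no relatively compact component.
\end{sit}

\begin{lem}\label{easy}
In Theorem \ref{main} we have {\rm (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)}.
\end{lem}

\begin{proof}
Only the last implication needs a proof. A trivialization turns the transport into an isotopy of a neighborhood of $U$ in $X_0$. By isotopy extension \cite{EK}, the pairs $(X_t,U_t)$ and $(X_0,U)$ are homeomorphic. So $W\cup(M_t\times[0,\infty))\cong M_0\times[0,\infty)$, and $M_0\to W$ is a homotopy equivalence. The two systems of collars of the end are cofinal, so $M_t\to W$ is one too.
\end{proof}

\emph{From now on until section \ref{appl} we assume {\rm(iv)}, except in Proposition \ref{weak}.} Then $U_t\subset X_t$ is a homotopy equivalence, which respects intersection forms and Chern classes. We identify $G=\pi_1(M_0)=\pi_1(W)=\pi_1(M_t)$. The monodromy around $t=0$ acts trivially on $H_1(M_t)$.

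\begin{prop}\label{compare}
\begin{enumerate}[\rm(a)]
\item If $X_t$ is of type IV, then $X_0$ has the same boundary graph.
\item If $X_t$ is of type III, then $X_0$ is not affine ruled.
\item If $X_0$ and $X_t$ have rulings over $\AA^1$ with at most one degenerate fiber, then their roots have the same invariant $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
In all cases $M_t$, and hence $M_0$, is irreducible. They are homeomorphic as oriented manifolds. For infinite $G$, the equivalence given by $W$ is even homotopic to a homeomorphism \cite{Wa,Sc}. For finite $G$, cone off both ends of the universal cover of $W$. This gives an action on a homotopy sphere with two fixed points, and the claim follows from \cite[\S7]{AB}.

(a) The graph of $X_t$ has a positive eigenvalue and only orientable vertices. By Lemma \ref{unique}, combined with \ref{rul} and Lemma \ref{absorb}, the surface $X_0$ is neither ruled nor as in Lemma \ref{absorb}. Suppose it is of type II. Then $M_t$ is a torus bundle, so the boundary of $X_t$ is a single elliptic curve. This contradicts \eqref{parity}. Hence the graph of $X_0$ is reduced, and Lemma \ref{unique} applies.

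(b) Otherwise $M_0=M(T)$ for a single reduced tree $T$ as in \ref{rul}. By Lemma \ref{unique} the graph of $X_t$ is not reduced. So Lemma \ref{absorb} applies to it, $G$ is infinite, and $\G'\cong T$. By Lemmas \ref{nu}(b) and \ref{lambda}(b),(c) the boundaries satisfy $\lambda(D_0)<\lambda(T)+6\le\lambda(D_t)$. This contradicts Lemma \ref{lambda}(a).

(c) The oriented link determines a minimal resolution graph \cite[Theorem 2]{Ne}. So the two trees agree, and we apply Lemma \ref{lambda}(a),(b).
\end{proof}

\section{Two criteria for completability}\label{crit}

\subsection{Weak completions}

\begin{defi}
A \emph{weak completion} of $\cX$ is a normal algebraic space $\cY$, proper over $R$, which contains $\cX$ as a dense open subset and has the following properties. The surface $X_0$ is dense in the special fiber $Y_0$. Both $\cY$ and $\cD=\cY\setminus\cX$ are smooth over $R$ at all but finitely many points of $Y_0$.
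\end{defi}

\begin{rem}\label{lc}
Since $\cX$ is affine, its complement in a normal separated model has pure codimension one. Suppose that $\cY$ is proper, $X_0$ is dense in $Y_0$, and $(\cY,\cD+Y_0)$ is log canonical. Then $\cY$ is a weak completion. Indeed, take a slice transversal to a curve in $Y_0\setminus X_0$. It is a log canonical surface germ with at least two reduced boundary branches, hence a toric germ with its two axes. One axis is the Cartier divisor $Y_0$, so the germ is smooth.
\end{rem}

\begin{prop}\label{weak}
Let $\cX$ be any smooth affine family of surfaces over $R$ with a weak completion $\cY$. Then $\chi(X_t)\ge\chi(X_0)$. If equality holds, then $\cX$ is completable.
\end{prop}

\begin{proof}
For a point $q$ in the special fiber of a model, let $\delta(q)$ be the Euler characteristic of the part of $X_t$ in a small ball around $q$, for $t$ much smaller than the radius. Nearby cycles commute with proper maps. So $\delta(q)$ is the Euler integral of $\delta$ over the fiber of $q$ in any higher model. For the same reason $\chi(X_t)-\chi(X_0)=\sum_p\delta(p)$, where $p$ runs over the finitely many exceptional points of $Y_0$.

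The modifications below have centers which are finite over $R$. As $R$ is henselian, they can be made in an affine \'etale neighborhood of each $p$ and glued in.

\emph{Step 1} (following \cite{OA}). After a finite base change take a semistable log resolution. Its construction changes nothing where $\cY$ and $\cD$ are smooth over $R$. Let $\Delta$ be the reduced union of the special fiber and the complement of $\cX$. Run the $(K+\Delta)$-MMP over $\cY$. We obtain a $\QQ$-factorial dlt model with reduced special fiber. Let $V_1,\dots,V_s$ be the components lying over $p$, and let $V_i^\circ$ be the complement in $V_i$ of the other components of $\Delta$.

We claim that $\delta(q)=0$ if $q$ lies on two components of $\Delta$. If it lies on three, the pair has normal crossings at $q$ and this is clear. Otherwise pass to the index one covers making both components Cartier. By adjunction their intersection is a smooth curve, so the cover is smooth with normal crossing boundary. The cover is \'etale over $\cX$, and the claim follows.

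Every other point over $p$ lies in some $V_i^\circ$, by Remark \ref{lc}. There $\delta$ is the Euler characteristic of a smoothing of a normal surface germ. It is at least $1$, since such a smoothing has $b_1=0$ \cite{GS}.

The divisor $V_i$ is Cartier along $V_i^\circ$. So $(K+\Delta)|_{V_i}=K_{V_i}+D_i$ with $D_i=V_i\setminus V_i^\circ$ reduced. This pair is dlt with nef log canonical class. The logarithmic Bogomolov--Miyaoka--Yau inequality \cite[Theorem 0.1]{La} gives
$$0\le(K_{V_i}+D_i)^2\le3\chi_{\rm orb}(V_i^\circ)\le3\chi(V_i^\circ).$$
Hence $\delta(p)\ge\frac13\sum_i(K_{V_i}+D_i)^2\ge0$.

\emph{Step 2.} Assume that all $\delta(p)$ vanish. Then the log canonical model over $\cY$ contracts all the $V_i$. This model is Galois equivariant, and the Galois group acts trivially on its special fiber. So it is the base change of its quotient, which is a log canonical pair over $R$.

Replace $(\cY,\cD)$ by a $\QQ$-factorial dlt modification of this quotient, taken with the horizontal boundary. Only horizontal divisors are extracted, because the pair stays log canonical when $Y_0$ is added. Now $\cY$ is klt, hence Cohen--Macaulay, $\cD$ is $\QQ$-Cartier, and $(\cY,\cD+Y_0)$ is log canonical. By Remark \ref{lc} this is again a weak completion, and $Y_0$ is normal. By Step 1, $\delta$ vanishes on $\cD\cap Y_0$.

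\emph{Step 3.} At a point of $\cD\cap Y_0$ pass to the index one cover of $\cD$, where $\cD=\{z=0\}$. The properties just listed persist. The reduced curve $z=t=0$ is smooth or has a node. In the first case the pair is smooth over $R$.

In the second case $(z,t)$ is a flat deformation of a node. So the cover has an equation $uv=h(z,t)$ with $h(z,0)\ne0$. The Euler characteristic of $\{uv=h(z,t),\ z\ne0\}$ is the number of distinct nonzero roots of $h(\cdot,t)$. It vanishes, so $h$ is a unit times a power of $z$.

In both cases the cover is a product family. Averaging a trivializing vector field over the covering group, we see that $(\cY,\cD)$ is locally analytically a product over the base. Its functorial log resolution is therefore smooth over $R$, with a relative simple normal crossing boundary. It is projective, since a divisor supported on the boundary is ample on the special fiber.
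\end{proof}

\subsection{Specialization of fibrations}

\begin{sit}\label{fibsetup}
Let $\pi:X_\KK\to B_\KK$ be a surjection onto a smooth affine curve whose geometric generic fiber $F$ is $\AA^1$ or $\AA^1_*$. There is $f\in\cO(B_\KK)\cap A$ with $\bar f$ nonconstant. To find it, subtract constants and divide by $t$ repeatedly. The process stops, since the order of $df$ along $X_0$ drops each time.

Hence the valuation of $X_0$ restricts to a divisorial valuation on $\KK(B_\KK)$. Let $\bar\cB$ be the normal projective $R$-model whose special fiber is this one divisor. It exists as $R$ is henselian, and its special fiber is reduced. Deleting the closures of the punctures of $B_\KK$ gives an affine scheme $\cB$ with $\cO(\cB)=\cO(B_\KK)\cap A$. So $\pi$ extends to a morphism $\cX\to\cB$. We call $\pi$ \emph{good} if the general fiber of $\pi_0:X_0\to\cB_0$ is isomorphic to $F$.
\end{sit}

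\begin{prop}\label{fib}
If $X_\KK$ has a good fibration, then $\cX$ is completable.
\end{prop}

\begin{proof}
\emph{The base.} Let $B^\circ\subset\cB_0$ be a small dense open subset. The map $H_1(B^\circ)\to H_1(B_t)$ is onto, since $H_1(\pi_0^{-1}B^\circ)\to H_1(X_t)\to H_1(B_t)$ is. Hence $B^\circ$ has the same genus as $B_t$, and $\bar\cB$ is smooth over $R$. Distinct punctures have distinct limits. Otherwise an arc joining two of them would miss the transported core of $B^\circ$, although it meets a loop around one of them exactly once. So the punctures form disjoint sections.

A smooth affine curve over a discrete valuation ring with both geometric fibers $F$ is the complement of an \'etale divisor in a smooth conic. Thus $\cX$ has a canonical completion by a conic bundle outside a closed subset $\Sigma\subset\bar\cB$ which is finite over $R$ and contains the punctures.

For $b\in\Sigma_0$ let $X_t(b)$ be the part of $X_t$ over a small disc around $b$. Outside these discs the family is trivial. So (iv) and the Mayer--Vietoris sequence show that
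\begin{equation}\label{local}
H_*(X_0(b);\ZZ)\to H_*(X_t(b);\ZZ)\quad\text{is bijective for each }b .
\end{equation}
Recall that a connected component of a reduced fiber is $\AA^1$ or, when $F=\AA^1_*$, possibly $\AA^1_*$ or two lines meeting in a point \cite[Chapter 3]{Mi}. A fiber has Euler characteristic at least $\chi(F)$, with equality only if it is a multiple of a curve isomorphic to $F$.

\emph{The punctures.} Let $b$ lie on a puncture $\xi=0$. By \eqref{local}, $\chi(X_t(b))=0$, so every fiber in $X_t(b)$ is a multiple of $F$. No multiple fiber occurs. Indeed, $H_1(X_t(b))$ surjects onto the orbifold homology of the punctured disc, while the image of $H_1(X_0(b))$ there is cyclic.

So $\pi$ is a smooth $F$-bundle over $\cO^h_{\bar\cB,b}[1/\xi]$. This ring is a principal ideal domain whose finite \'etale extensions are given by roots of $\xi$. Therefore the bundle is trivial or has the equation $w^2-\xi z^2=1$. It does not depend on $t$, and we complete it as a product.

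\emph{The other points.} Let $b\in\Sigma_0\cap\cB$. The general fiber generates $H_1(X_t(b);\QQ)$. By \eqref{local} the same holds for $X_0(b)$, so $\pi_0^{-1}(b)\neq\emptyset$.

Over $P=\Spec\cO^h_{\cB,b}$ take a regular projective model $\cY'\supset\cX_P$ which agrees with the conic bundle outside $\Sigma$. Choose $z\in A$ nonconstant on each component of $\pi_0^{-1}(b)$. For general $a\in\CC$ let $H_a$ be the union of the connected components of $\{z=a\}\subset\cX_P$ meeting $\pi_0^{-1}(b)$. As $P$ is henselian, $H_a$ is finite over $P$, and so is closed in $\cY'$.

Two such divisors are disjoint and have the same class in the second cohomology of the closed fiber. The first direct image of $\cO_{\cY'}$ on $P$ vanishes, so they are linearly equivalent. They define a morphism $\cY'\to\PP^1_P$. Its Stein factorization contracts exactly the complete curves disjoint from $H_a$. In particular it contracts everything in the closed fiber except the closure of $\pi_0^{-1}(b)$, and nothing outside $\Sigma$.

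Glue these local models. Let $E\subset\cX$ be the union of the contracted fiber components. It is a divisor disjoint from $X_0$. We have obtained a weak completion of the affine family $\cX'=\cX\setminus E$. As $\chi(E_t)\ge0$, we have $\chi(X'_t)\le\chi(X_t)=\chi(X_0)$. By Proposition \ref{weak}, $\cX'$ is completable. Then $X'_t\subset X_t$ is a homotopy equivalence. So $H_2(X_t,X_t')=0$ and $E=\emptyset$.
\end{proof}

\section{Families of affine ruled surfaces}\label{ruled}

\begin{thm}\label{thmI}
If $X_t$ is affine ruled, then $X_\KK$ has a good ruling. In particular $\cX$ is completable.
\end{thm}

The proof occupies this section. We show that a ruling which is not good can be replaced by a better one.

\subsection{First reductions}

\begin{lem}
$X_\KK$ has a ruling defined over $\KK$.
\end{lem}

\begin{proof}
If the ruling over $\bar\KK$ is unique, it descends. Otherwise $X_t$ is a Gizatullin surface, $G$ is finite cyclic, and all minimal boundaries are chains \cite{FKZ,PZ}. Take a completion over $\KK$ and contract contractible twigs as long as there are branch vertices. This is Galois equivariant and ends with a chain.

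Suppose the Galois group fixes each component. These are projective lines over the $C_1$-field $\KK$. So the usual passage to a zigzag with an extremal $0$-vertex works over $\KK$ and gives a ruling.

Otherwise, possibly after a blowup, the chain has a middle vertex of weight $w$ with two conjugate branches. They are negative definite, by the index theorem and since the chain is nondegenerate. We make them minimal. If they disappear, we are in the previous case. If not, they are of some type $n/q$ with $n\ge2$. Then $H_1(M_t)$ is generated by the meridians $\tau,\tau'$ of the tips and $h$ of the middle vertex, with relations
$$n\tau=n\tau'=h,\qquad q(\tau+\tau')+wh=0 .$$
This group has order $n|2q+wn|$, and its quotient by $\tau-\tau'$ has order $|2q+wn|$. So $\tau\ne\tau'$. But the monodromy interchanges them, a contradiction.
\end{proof}

Fix a ruling $\pi$ over $\KK$. By \eqref{curves}, the general fiber of $\pi_0$ is a disjoint union of $e=e(\pi)$ affine lines. So $\pi_0$ factors as a ruling $X_0\to B_0$ followed by a map $B_0\to\cB_0$ of degree $e$. The ruling is good if and only if $e=1$.

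\begin{lem}
If $b_1(X_t)>0$, then $e=1$.
\end{lem}

\begin{proof}
The first homology of the base of a ruling is that of the surface modulo torsion. So $H_1(B_0)\cong H_1(B_t)$. Let $B'$ be the image of $B_0$ in the normalization of $\cB_0$. The map $H_1(B^\circ)\to H_1(B_t)$ kills a multiple of the loop around any point of $B'$, hence the loop itself. Thus the isomorphism factors through $H_1(B')$. So $H_1(B_0)\to H_1(B')$ is split injective. It has finite cokernel, so it is bijective.

Now $\chi(B_0)\le e\chi(B')=e\chi(B_0)$. This gives $e=1$ unless both curves are $\AA^1_*$. In that case the map on $H_1$ is multiplication by $\pm e$.
\end{proof}

\begin{sit}\label{annulus}
From now on $B_\KK=\Spec\KK[x]$, $B_0=\Spec\CC[u]$, and $\bar x\in\CC[u]$ has degree $e\ge2$. Choose $z\in A$ such that $\bar z$ is a coordinate on the general fiber of $u$.

Take $1\ll r_0\ll r$. We may assume that, along the fibers at infinity, the cores of $X_0$ and $X_t$ are bounded by $|x|=r_0$ and $|x|=r$ respectively. This is legitimate for $X_t$. Indeed, every degenerate fiber has a component with nonzero class in $H^2(X_t;\ZZ)$, and by (iv) that component meets $U_t$.

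The annulus $\{\bar z=0,\ r_0\le|\bar x|\le r\}$ deforms, inside $z=0$, to a holomorphic annulus in $W$. Its inner boundary is the meridian $\gamma_0\subset M_0$ of the fiber at infinity of $X_0$. Its outer boundary $\gamma_t\subset M_t$ is a closed braid with $e$ strands around the corresponding meridian $c\subset M_t$. In particular
\begin{equation}\label{power}
\gamma_0\text{ is conjugate to }c^e\text{ in }G .
\end{equation}
In a free product, a product of two or more nontrivial elements from pairwise distinct factors is not a proper power. By \ref{rul}, $X_0$ has at most one degenerate fiber. The same then holds for $X_t$, and we may assume that this fiber lies over $x=0$. By Proposition \ref{compare}(c), the roots $E_0$ and $E_t$ satisfy
\begin{equation}\label{nueq}
\nu(E_0)=\nu(E_t).
\end{equation}
\end{sit}

\begin{sit}\label{cable}
Contracting the degenerate fiber onto its root gives a morphism $(x,y):X_\KK\to\AA^2$ which is an isomorphism over $x\ne0$. We are free to scale $y$ and to add a polynomial in $x$. As in \ref{fibsetup}, now using the order of $dx\wedge dy$, we arrange that $y\in A$ and $\bar y\notin\CC[\bar x]$.

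If $\bar x,\bar y$ were algebraically independent, the valuation of $X_0$ would be the Gauss valuation of $\KK(x,y)$. Then $\CC(X_0)=\CC(\bar x,\bar y)$ and $e=1$. So $\bar y\in\CC[u]$. Subtracting a polynomial in $x$, we may assume that $e'=\deg\bar y$ is not divisible by $e$.

On the annulus put $s=x^{1/e}$. Then $y=\sum_{k\ge0}y_k(s)t^k$, where each $y_k$ is meromorphic at $s=\infty$. Order the monomials $t^ks^j$ by increasing $k$, then by decreasing $j$. Let $\zeta^e=1$ and $\zeta\neq1$. Take $r$ large and then $t$ small. On $|x|=r$ the nonzero difference $y(\zeta s)-y(s)$ is dominated by the first monomial of $y$ with $\zeta^j\ne1$. So deleting all monomials which are not first for any $\zeta$ is an isotopy of braids.

As for an ordinary Puiseux series, it follows that $\gamma_t$ is an iterated cable of $c$. Its stages have $p_1,\dots,p_l\ge2$ strands, with $p_1\cdots p_l=e$. The first stage comes from the monomial $s^{e'}$.
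\end{sit}

\subsection{Obstructions from concordance}

\begin{lem}
The group $G$ is finite.
\end{lem}

\begin{proof}
Suppose not. Identify $M_0$ with $M_t=M(T)$ by a homeomorphism which induces our identification of groups and respects the Seifert pieces. Then $E_0$ and $E_t$ are vertices of $T$. We use the description of centralizers in \cite{JS}. A meridian on an inner segment is a primitive element of a torus group, which is its centralizer. So it is not a proper power. A proper root of any other meridian is conjugate to a power of an exceptional fiber of the same piece.

By \eqref{power}, $E_t$ therefore lies on a twig, and $E_0$ lies further along that twig or is its branch vertex. Let $\tau$ be the meridian of the tip, which is the exceptional fiber. Then $c$ and $\gamma_0$ are torus knots around $\tau$, with $\alpha$ and $N=e\alpha$ strands. By \eqref{nueq} and Lemma \ref{nu}(b), $E_t$ is not the tip. So $\alpha\ge2$.

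Let $\hat W$ be the cover of $W$ with group $\langle\tau^N\rangle$. It has the homotopy type of a circle. Take three disjoint knots $g_1,g_2,g_3$ in one of its two ends, each representing the generator. Then $\lk(g_1,g_2-g_3)$ is defined. As $H_2(\hat W)=0$, this number is preserved by concordance from one end to the other.

Any three such lifts of $\gamma_0$ are parallel curves on a torus, or fibers of one lifted Seifert piece. So $g_2-g_3$ bounds an annulus missing $g_1$, and the number is $0$.

On the other hand $\gamma_t$ is a $(p,q)$-cable, with $p=p_l$, of a braid $\gamma'$ with $N/p\ge2$ strands around $\tau$. In the $N$-fold cover of the solid torus around $\tau$, take $g_1,g_2$ around one lift of $\gamma'$ and $g_3$ around another. Compute linking numbers in a product framing of this solid torus. Then $\lk(g_1,g_2)$ is prime to $p$. But $\lk(g_1,g_3)$ is divisible by $p$, since the strands of $\gamma'$ close up already in the $(N/p)$-fold cover. So the number is not $0$. This contradicts the existence of the annulus in \ref{annulus}.
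\end{proof}

For a knot $J\subset S^3$ let $o(J)$ be the number of distinct roots of odd multiplicity of its Alexander polynomial on the unit circle. By the Fox--Milnor condition \cite{FM}, $o$ is invariant under concordance in a homology $S^3\times[0,1]$. For a torus knot it is the Milnor number.

\begin{lem}\label{odd}
Let $J'$ be the $(p,q)$-cable of $J$, where $p\ge2$. Then $o(J')\ge o(J)$. Equality holds only if $o(J)=0$ and $q=\pm1$.
\end{lem}

\begin{proof}
We have $\Delta_{J'}(z)=\Delta_J(z^p)\Delta_{p,q}(z)$. The roots of $\Delta_{p,q}$ are simple, and are given by $z^{pq}=1$, $z^p\ne1$, $z^q\ne1$. Let $O$ be the set counted by $o(J)$, and let $Q$ be the set of nontrivial $q$-th roots of unity. The number of odd roots of $\Delta_{J'}$ with $z^p=\eta$ is $p$ for $\eta\in O\setminus Q$, is $1$ for $\eta\in O\cap Q$, and is $p-1$ for $\eta\in Q\setminus O$. So $o(J')\ge o(J)$, with equality only if $O=Q$. Since $\Delta_J(1)=\pm1$, the set $O$ contains no element of prime order. Hence $O=Q$ forces $Q=\emptyset$.
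\end{proof}

We denote preimages in the universal cover of $W$ by a tilde.

\begin{lem}\label{unknot}
The group $G$ is cyclic of order $n$ prime to $e$, and is generated by $c$. The boundary $C_0+C_1+T$ of $X_t$ is a chain. The knot $\tilde c$ is trivial, and $\tilde\gamma_t$ is its iterated cable of type $(p_1,1),\dots,(p_l,1)$, for the orientation of $S^3$ as the outer boundary of $\tilde W$.
\end{lem}

\begin{proof}
By \eqref{nueq} and Lemma \ref{nu}(a), $\tilde c$ and $\tilde\gamma_0$ are algebraic links with the same Milnor number. Suppose that $\tilde c$ has $k$ components, each with Milnor number $\mu'$. Then $\tilde\gamma_t$ has $d=\gcd(e,\operatorname{ord}c)$ components around each of them, and these are iterated cables. So $\tilde\gamma_0$ has $kd$ components, each with some Milnor number $\mu$. By Lemma \ref{odd}, $\mu\ge\mu'$.

Let $L'$ and $L$ be the sums of the pairwise linking numbers of $\tilde c$ and $\tilde\gamma_0$. All these numbers are positive, and those of $\tilde\gamma_0$ can be computed on $\tilde\gamma_t$. Hence $2L\ge2e^2L'+kd(d-1)$. The equality of Milnor numbers reads
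$$k(\mu'-1)+2L'=kd(\mu-1)+2L\ \ge\ kd(\mu+d-2)+2e^2L' .$$
This excludes $d\ge2$. It then forces $L'=0$, so that $k=1$ and $\mu=\mu'$. Thus $c$ generates $G$, and $\gcd(e,n)=1$. By Lemma \ref{odd}, $\mu=\mu'=0$, and $\tilde\gamma_t$ has type $(p_i,q_i)$ with all $q_i=\pm1$. Only the transversals to the ends of a resolution chain lift to smooth curves. So for both $X_0$ and $X_t$ the root is an end of $T$, and the boundary is a chain.

It remains to determine the signs. As $H^2(\tilde W;\ZZ)=0$, there is a continuous nowhere vanishing $(2,0)$-form $\Omega$ on $\tilde W$. Frame the lifted holomorphic annulus by the normal field $v$ with $\Omega(w,v)=1$, where $w$ is its angular tangent field. The self-linking numbers of its two framed boundary knots agree: $\slk(\tilde\gamma_0)=\slk(\tilde\gamma_t)$. On each boundary sphere $\Omega$ is unique up to homotopy.

The ends of $X_0$ and $X_t$ are plumbings along chains. So, as almost complex manifolds up to homotopy, they are ends of toric surfaces $\CC^2/G$. In this model $\tilde\gamma_0$ and $\tilde c$ are coordinate circles in $S^3\subset\CC^2$, and $\slk=-1$ for both. For a closed braid around a coordinate circle, $\slk$ is the writhe minus the number of strands. Therefore the successive cables satisfy
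$$\slk_i+1=p_i(\slk_{i-1}+1)+(p_i-1)(q_i-1).$$
Since $\slk_0=\slk_l=-1$ and $q_i\le1$, all $q_i$ are equal to $1$.
\end{proof}

\subsection{Reversion}

The following lemma proves Theorem \ref{thmI} by induction on $e$.

\begin{lem}
There is a ruling $\pi'$ over $\KK$ with $e(\pi')<e$.
\end{lem}

\begin{proof}
Let $n/q$ be the continued fraction of the chain $T$, read from the root. If $T=\emptyset$ put $(n,q)=(1,0)$. In the toric model, the coordinates $\xi,\eta$ of $\CC^2$ satisfy $x=\xi^n$ and $y=\xi^q\eta$. So the first stage of $\tilde\gamma_t$ is $\eta\sim\xi^{ne'/e-q}$. Lemma \ref{unknot} gives
\begin{equation}\label{div}
ne'-qe=e/p_1 .
\end{equation}

Complete $X_\KK$ by a blowup of $\PP^1\times\PP^1$, with $C_0=\{x=\infty\}$ and $C_1=\{y=\infty\}$. By inner blowups over $C_0\cap C_1$ extract the curve $C$ along which $x$ and $y$ have poles of orders $n$ and $q$. The branch at $C$ containing $C_1+T$ has the weights of a toric chain between the opposite rays $\pm(n,q)$. It is therefore a full fiber of a $\PP^1$-fibration with section $C$. This gives a ruling $x':X_\KK\to\AA^1$.

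The function $x'$ lies in $\KK[x^{\pm1},y]$. It restricts to a coordinate on $C$, and has degree $n$ in $y$. Its leading coefficient in $y$ is a monomial, because its finite fibers miss $C_1$. After an affine change we therefore have
$$x'=x^{-q}y^n+\sum_{j<n,\ ni+qj<0}a_{ij}x^iy^j,\qquad a_{ij}\in\KK .$$
Multiply $x'$ by a power of $t$ so that its coefficients lie in $R$ and reduce to a nonzero $P\in\CC[x^{\pm1},y]$. Then $P$ is not constant, $x'\in A$, and $\bar x'=P(\bar x,\bar y)\in\CC[u]$. By \eqref{div}, each monomial $\bar x^i\bar y^j$ occurring here has degree at most $j(e'-qe/n)\le e/p_1$ in $u$. The value $e/p_1$ is attained only by $\bar x^{-q}\bar y^n$. So we are done unless $\bar x'$ is a constant $a_0$.

Suppose that it is. As $\bar x$ is not constant, $m=\deg_yP$ is positive. Fix $a\ne a_0$. For small $t$ the fiber $x'=a$ of $X_t$ misses $U_t$. Over a large circle $|x|=r$, exactly $m$ roots $y$ of $x'=a$ stay bounded as $t\to0$. They form closed braids around $c$, with $m$ strands in total. Each of these is null-homotopic in the fiber, which is a disjoint union of affine lines. So each is trivial in $G$. As $c$ has order $n$, it follows that $n$ divides $m$. Thus $m=n$ and $x^{-q}y^n$ occurs in $P$. Then $\deg\bar x'=e/p_1>0$, a contradiction.
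\end{proof}

\section{Families of non-ruled surfaces}\label{nonruled}

By a \emph{log model} we mean a regular projective $R$-scheme $\cY\supset\cX$ such that $\partial=\cY\setminus\cX$ supports an ample divisor and $\Delta=\partial+V_0$ has simple normal crossings. Here $V_0$ is the closure of $X_0$. It has multiplicity one in the special fiber $Y_0$.

\subsection{Types II and III}

\begin{prop}\label{thmII}
If $X_t$ is of type II, then $\cX$ is completable.
\end{prop}

\begin{proof}
For any smooth affine surface we have $q(Y)\le g$, since $D$ supports an ample divisor. So the residue sequence gives
$$h^0(K_Y+D)\ge g+b_1(\G)-q(Y)\ge b_1(\G).$$
By \eqref{parity}, $X_0$ has a nonzero logarithmic $2$-form. On a log model $H^1(K_\cY+\partial)=0$ by Kawamata--Viehweg vanishing. Hence the form lifts to a section $\Omega$ of $K_\cY+\Delta$.

On the minimal completion of $X_t$, the class $K_Y+D$ is effective and has degree zero on all boundary components. So it is trivial, and $\Omega$ has no zeros on $\cX$. Thus $K_\cY+\Delta\sim E$ with $E\ge0$ supported on $\partial$.

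For small $\varepsilon>0$ run the MMP for
$K_\cY+\Delta-\varepsilon V_0\sim_\QQ E+\varepsilon(Y_0-V_0)$.
It contracts only curves in $\partial$, and ends when this divisor is nef. On the generic fiber $E$ is then nef of Iitaka dimension zero, so it vanishes there by abundance. What remains is nef, vertical, and does not contain $V_0$. By Zariski's lemma it is zero. So $Y_0=V_0$ and $K_\cY+\Delta\sim0$. The pair is log canonical, since its discrepancies are computed by the logarithmic form $\Omega$. Now apply Remark \ref{lc} and Proposition \ref{weak}.
\end{proof}

\begin{prop}\label{thmIII}
If $X_t$ is of type III, then $\cX$ is completable.
\end{prop}

\begin{proof}
After a finite extension $R\subset R'$, the generic fiber has an $\AA^1_*$-fibration $\pi$ over an affine curve. By \eqref{curves} the general fiber of $\pi_0$ has $b_1\le1$. By Proposition \ref{compare}(b) none of its components is an affine line. So $\pi$ is good, and $\cX_{R'}$ is completable by Proposition \ref{fib}.

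It remains to descend. Take a completion $(Y,D)$ of $X_\KK$, and repeatedly contract the contractible end pieces of its twigs. This is Galois equivariant. Over $\bar\KK$ the result is an inner blowup of a minimal completion. Any two minimal completions of a surface without affine rulings are related by inner blowups and blowdowns \cite{PZ}. Blowdowns and inner blowups extend to families \cite[Lemma 2.6]{FKZ}. Hence $\cX_{R'}$ has a completion $\cY'$ whose generic fiber is the base change of $Y$.

Let $H$ be an effective ample divisor on $Y$ with support $D$, and put $A_m=A\cap H^0(Y,mH)$. The closure of $H$ is ample on $\cY'$, so $\cY'=\Proj\bigoplus_m(A_m\otimes R')$. By flat descent $\Proj\bigoplus_mA_m$ is a completion of $\cX$.
\end{proof}

\subsection{Type IV}

By Proposition \ref{compare}(a), $X_0$ and $X_t$ have the same graph $\G$. We call the branch vertices other than forks \emph{principal}. They exist, since $\G$ is not negative semidefinite. The other components contract to quotient singularities. Let $\bar Y_0$ and $\bar Y_\KK$ be the resulting projective surfaces. We write $\deg_C$ for the pole order along $C$.

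\begin{prop}\label{poles}
For a suitable identification of the two graphs, corresponding principal components $C_0,C_t$ satisfy
$\deg_{C_0}\bar f\le\deg_{C_t}f$ for all $f\in A$ with $\bar f\ne0$.
\end{prop}

\begin{cor}\label{thmIV}
If $X_t$ is of type IV, then $\cX$ is completable.
\end{cor}

\begin{proof}
Let $H$ be an effective ample Cartier divisor on $\bar Y_\KK$ whose support is the boundary. Let $H_0$ be the corresponding divisor on $\bar Y_0$, and put $A_m=A\cap H^0(mH)$. This is a free $R$-module of rank $h^0(mH)$. By the proposition, $A_m/tA_m\subset H^0(mH_0)$.

The two Hilbert polynomials agree. Indeed, the graph determines $H^2$ and $K\cdot H$. The singularities are rational, and on the resolutions $\chi(\cO)=(\chi+\sigma)/4$ is the same by (iv). So the inclusion is an equality for large $m$.

Therefore $\cY=\Proj\bigoplus A_m$ is flat and projective, contains $\cX$, and has special fiber $\bar Y_0$. Its boundary $\cD$ cuts out on $\bar Y_0$ a cycle which contains every boundary curve. This cycle has the same $H_0$-degree as the reduced boundary, so it is reduced. Thus $\cY$ is a weak completion, and Proposition \ref{weak} applies.
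\end{proof}

\begin{proof}[Proof of Proposition \ref{poles} when $\G$ has an inner segment]
The equivalence $M_0\to M_t$ is homotopic to a homeomorphism respecting the Seifert pieces (Lemma \ref{unique}). We use it to identify the graphs.

Take a log model in which $V_0$ misses the horizontal components of $\partial$. Let $Z$ be the union of the vertical components of $\partial$. Let $\cN$ be a regular neighborhood of $Z$, and $\cN^*=\cN\cap\cX$. Over the punctured disc, $\cN^*$ is up to homotopy a bundle with fiber $W$. Along $X_0$ it is $M_0$ times a disc. By (iv), both $M_0\to\cN^*$ and $M_t\to\cN^*$ are homotopy equivalences.

Let $h$ be the meridian of $C_0$. Cyclic subgroups of Haken $3$-manifold groups are separable \cite{Ha}. So $G$ has a finite quotient with the following orders modulo $\langle h\rangle$. The meridian of a neighbor of $C_0$ on a twig has order equal to the determinant of the twig. The meridians of the other neighbors have order at least $6$.

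Let $\cN'\to\cN$ be the associated normal cover, branched along $\partial$. It has quotient singularities. We mark preimages by a prime, and write $D'_0,D'_t$ for the boundary curves in $V_0'$ and in the fiber over $t$. As $C_0$ is not a fork, the Hurwitz formula shows that a component $C_0'$ over it has positive genus. Let $C'_t$ be the corresponding component over $C_t$. The two ramification indices equal the order of $h$ in the quotient.

We claim that $H^1(Z';\QQ)\to H^1(D'_0;\QQ)$ is onto. A class on $D'_0$ gives a class on $M'_0\simeq\cN'^*$ which vanishes on all meridians of $D_0'$. By our homeomorphism it also vanishes on those of $D'_t$. So its residue is a divisor supported on $Z'$, and this divisor is cohomologically trivial on $\cN'$. It vanishes by Zariski's lemma, since every connected component of $Z'$ meets $V'_0$. Thus the class extends to $\cN'\simeq Z'$, as claimed.

Morphisms of mixed Hodge structures are strict \cite{De}. So there is $\alpha\in F^1H^1(Z';\CC)$ which is nonzero on $C'_0$ and zero on the other components of $D'_0$. Put $\theta=i\,\alpha\cup\bar\alpha\in H^2(\cN')$. On the normalization of any curve in $Z'$, the class $\alpha$ is that of a holomorphic form. Hence $\theta$ is nonnegative on compact curves in the special fiber, and so also on $D'_t$.

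Restrict $\alpha$ to the Seifert pieces and apply the homeomorphism. We find that $\theta$ vanishes on all components of $D'_t$ other than $C'_t$, and that $\theta\cdot C_t'=\pm\,\theta\cdot C_0'$. By positivity the sign is $+$.

On $\cN'$ write $\operatorname{div}f=\Lambda-\sum a_EE$. Here $E$ runs over the components of $\partial'$, and $\Lambda$ is effective without components in $\Delta'$. Write also $\operatorname{div}t=V'_0+Z''$. For horizontal $E$, the cycle $E\cdot Z''$ is homologous to the fiber of $E$ over $t$. For vertical $E$, it is homologous to $-E\cdot V'_0$. The cycle $\Lambda\cdot Z''$ is compact and effective. Therefore
$$0\le\theta\cdot\Lambda\cdot Z''=(a_{E_t}-a_{E_0})\,\theta\cdot C'_0 ,$$
where $E_t\supset C'_t$ and $E_0\supset C'_0$. Since $\theta\cdot C_0'>0$, we get $\deg_{C'_0}\bar f\le a_{E_0}\le a_{E_t}=\deg_{C'_t}f$. Dividing by the ramification index finishes the proof.
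\end{proof}

\begin{proof}[Proof of Proposition \ref{poles} when $\G$ is star-shaped]
On both surfaces let $C$ be the central curve. It is ample, with the same square $d>0$. Write $L_0$ and $L_t$ for the divisors $K+C$. Then $L_0\cdot C=L_t\cdot C=-\kappa$, where $\kappa$ is the orbifold Euler characteristic of $C$. Let $n$ be the largest determinant of a twig, with $n=1$ if there is none. We have
\begin{equation}\label{kappa}
\kappa<1/n .
\end{equation}
Indeed, as $C$ is not a fork, $\kappa>0$ only for the triples $(2,3,n)$ with $n=3,4,5$. There $\kappa=1/n-1/6$.

Put $A_m=\{f\in A:\deg_Cf\le m\}$, and choose $l$ such that $A_l$ generates $A$. Let $m$ be a multiple of $l$, and let $mb_m$ be the largest pole order along $C$ in $A_m/tA_m$. Since $b_m\le b_{km}$, it suffices to show that $b=\lim_j b_{j!}\le1$.

Resolve the linear system $A_m/tA_m$ on an NC completion $(Y',D')$ of $X_0$ over $\bar Y_0$. Let $mH_m$ be its moving part. Omitting pullbacks, $H_m=b_mC-Z$ with $Z\ge0$ exceptional. We claim that for a large fixed integer $a$ and $m>a$,
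\begin{equation}\label{volume}
\vol(K_{Y'}+D'+aH_m)\le(L_t+aC)^2 .
\end{equation}

Take a log model on which $A_l$ and $A_m$ define free systems, with general members $\Lambda_l$ and $\Lambda_m$. Run the MMP for $P=K_\cY+\Delta+\frac am\Lambda_m$. It does not affect $\cX$. Indeed, $\Lambda_m-\frac ml\Lambda_l$ is equivalent to an effective divisor supported on $\partial$. So $\frac am\Lambda_m$ has degree at least $a/l$ on each complete curve meeting $\cX$. If the exceptional locus of a step met $\cX$, the step would be $(K+\Delta)$-negative. Each component of the locus would then be covered by contracted curves of $(K+\Delta)$-degree at least $-6$ \cite{Ka2}. This is impossible for $a>6l$.

On the minimal model $P$ is nef, so $P^2\cdot V_0\le P^2\cdot Y_t\le(L_t+aC)^2$. By Remark \ref{lc}, every curve in $V_0\setminus X_0$ lies on another component of $\Delta$. So it has coefficient one in the different. Hence $P^2\cdot V_0$ is at least the left side of \eqref{volume}, which proves the claim.

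Put $c=1/(nb_md)$. A general member $\Lambda$ of our system on $\bar Y_0$ satisfies $\frac cm\Lambda\cdot C=1/n$. The different on $C$ has coefficients at most $1-1/n$. By inversion of adjunction, $(\bar Y_0,C+\frac cm\Lambda)$ is log canonical along $C$. This means that $K_{Y'}+D'\ge L_0+cZ$.

Since $H_m\ge H_l$, the divisor $L_0+cZ+aH_m$ is big for all large $a$, independently of $m$. So its volume is at least its square. Using $Z^2=H_m^2-b_m^2d$, we obtain from \eqref{volume}
$$L_0^2-\frac1{n^2d}+2ab_m\Bigl(\frac1n-\kappa\Bigr)+(a-c)^2H_m^2\ \le\ L_t^2-2a\kappa+a^2d .$$
By \eqref{kappa} the $b_m$ are bounded. So $\bigoplus A_m/tA_m$ is a birational graded linear series on $\bar Y_0$, of volume $d$. Fujita approximation for such series \cite[Theorem 3.5]{LM} gives $H_m^2\to d$. Let first $m=j!$ tend to infinity, then $a$. The terms linear in $a$ give
$$b\Bigl(\frac1n-\kappa\Bigr)-\frac1{nb}\le-\kappa .$$
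The left side increases strictly with $b$, and equality holds at $b=1$. Hence $b\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{easy} it remains to prove (iv)$\Rightarrow$(i). According to the type of $X_t$, this is Theorem \ref{thmI}, Proposition \ref{thmII}, Proposition \ref{thmIII} or Corollary \ref{thmIV}.
\end{proof}

\section{Applications and examples}\label{appl}

\begin{cor}
Let $\cX\to S$ be a smooth affine family of connected surfaces over a connected variety of any dimension. If it is a topological fiber bundle, then any two fibers are joined by a chain of completable families. In particular their boundary graphs are birationally equivalent, and if one fiber is affine ruled, so are all.
\end{cor}

\begin{proof}
Join two points of $S$ by a chain of curves, and apply Theorem \ref{main} at every point of their normalizations.
\end{proof}

Together with \cite[Theorem 3.6]{FKZ} this gives the following classification. Two smooth affine ruled surfaces are joined by a chain of topologically locally trivial smooth affine families if and only if their bases have the same genus and their normalized extended graphs agree, up to reversion in the Gizatullin case.

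\begin{cor}
Let $a$ be a regular value of a polynomial $f:\CC^3\to\CC$. Then $f$ is a topological fiber bundle near $a$ if and only if its fibers have a simultaneous normal crossing completion over an \'etale neighborhood of $a$.
\end{cor}

\begin{proof}
If $f$ is a bundle near $a$, then over an \'etale neighborhood it splits into families with connected fibers. Apply Theorem \ref{main} to each.
\end{proof}

\begin{cor}
Assume that $X_0$ has a simple normal crossing completion $(Y,D)$ with $H^1(Y,T_Y(-\log D))=0$. Then the conditions of Theorem \ref{main} hold if and only if $\cX$ is a product over an \'etale neighborhood of $0$.
\end{cor}

\begin{proof}
Blowups and blowdowns in the boundary of the special fiber extend to a completed family, as in \cite[Lemma 2.8]{FKZ}. So we may assume that the special fiber is $(Y,D)$. The family of pairs is then formally trivial. It is polarized by a divisor supported on the boundary. Artin approximation, applied to the scheme of isomorphisms, gives the result.
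\end{proof}

This applies to the affine plane, the torus, the affine quadric and the complement of a smooth conic in $\PP^2$. If all fibers are affine planes, then $W$ is a simply connected homology cobordism between spheres, so (iv) is automatic. We thus recover Sathaye's theorem over $\CC$ in its \'etale local form.

\begin{exas}
Two natural weakenings of topological triviality do not suffice.

(1) Let $X$ be Ramanujam's contractible surface \cite{Ra}. Its deformation to the normal cone of a point is a smooth affine family with $X_t\cong X$ and $X_0\cong\AA^2$. The inclusion $U_t\subset X_t$ is a homotopy equivalence. But the links differ, so the family is not completable.

(2) Consider the family $\{xy=1+tz,\ 1+tx\ne0\}$. All its fibers are isomorphic to $\AA^1_*\times\AA^1$. The generator $d\log(1+tx)$ of $H^1(X_t)$ is exact on $U_t$. So this family is not completable either.
\end{exas}

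\end{document}
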